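\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{(-\Delta)^\alpha}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The fractional Lane-Emden equation in unbounded domains]{A short proof of the Liouville theorem for the fractional Lane-Emden equation in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
{\bf Abstract.} We give a short proof of H.~Chen's theorem that
$$\Lap u=u^p+\nu\ \ {\rm in}\ \ \Omega,\qquad u=g\ge0\ \ {\rm in}\ \ \R^N\setminus\Omega$$
has no nonnegative very weak solution for a nonzero measure $\nu\ge0$ when

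$(i)$ $\Omega$ contains the exterior of a ball and $0<p<\frac{N}{N-2\alpha}$, or

$(ii)$ $\Omega$ contains a half space and $0<p<\frac{N+\alpha}{N-\alpha}$.

\noindent One argument covers both cases, and also the two critical exponents. It uses one minimum point and one explicit test function, and it needs no Green's function, boundary estimate or iteration.
\end{quote}

\begin{quote}
{\bf R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Liouville de H.~Chen pour l'\'equation de Lane-Emden fractionnaire. Un m\^eme argument traite les domaines ext\'erieurs et les demi-espaces, exposants critiques compris.
\end{quote}
}

\section{Introduction}

Let $\Omega$ be an open subset of $\R^N$ which contains either the exterior of a ball or a half space. This note is concerned with the problem
\begin{equation}\label{eq}
\begin{aligned}
\Lap u&=u^p+\nu &&{\rm in}\quad \Omega,\\
u&=g &&{\rm in}\quad \R^N\setminus\Omega.
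\end{aligned}
\end{equation}
Here $\alpha\in(0,1)$, $p>0$, $\nu\ge0$ is a Radon measure in $\Omega$, $g\ge0$, and
$$\Lap u(x)=c_{N,\alpha}\,{\rm P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2\alpha}}\,dy .$$

For the Laplacian there are two standard routes to Liouville theorems for supersolutions. One uses rescaled test functions, as in Berestycki, Capuzzo Dolcetta and Nirenberg \cite{BCN} and Mitidieri and Pohozaev \cite{MP}. The other uses the maximum principle, as in Armstrong and Sirakov \cite{AS}.

Both routes have been followed for nonlocal operators. Felmer and Quaas \cite{FQ} treated the whole space by comparison with fundamental solutions; for exterior domains see A.~Biswas \cite{B} and R.~Biswas and Quaas \cite{BQ1}. Nornberg, dos Prazeres and Quaas \cite{NPQ} constructed fundamental solutions in cones and reached $p=\frac{N+\alpha}{N-\alpha}$ for viscosity supersolutions in the half space; see also \cite{BQ2}.

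The closest works to ours use test functions, and they allow more general kernels than we do. Birindelli, Du and Galise \cite{BDG} treated $C^2$ supersolutions in the half space for $1\le p\le\frac{N+\alpha}{N-\alpha}$. Their test functions are products $(x_N)_+^\beta\psi(x)$, which call for an integration by parts up to the boundary and a study of the remainder in the nonlocal product rule. Kim and Lee \cite{KL} treated distributional supersolutions in $\R^N$ for $1\le p\le\frac{N}{N-2\alpha}$, controlling the tail by a dyadic iteration.

Problem \eqref{eq} was studied by H.~Chen \cite{C} for very weak solutions and all subcritical $p>0$. That proof develops comparison principles for such solutions, bounds the Green's function from below in each geometry, and improves a lower bound for $u$ step by step until it becomes infinite. Our aim is a direct proof of the same theorem.

Write $L^1_\alpha=L^1(\R^N,\frac{dx}{1+|x|^{N+2\alpha}})$. {\it A function $u\ge0$ is a very weak solution of \eqref{eq} if $u\in L^1_\alpha$, $u^p\in L^1_{loc}(\Omega)$, $u=g$ outside $\Omega$, and}
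\begin{equation}\label{weak}
\int_{\R^N}u\,\Lap\xi\,dx=\int_\Omega u^p\xi\,dx+\int_\Omega\xi\,d\nu,\qquad\forall\,\xi\in C_c^\infty(\Omega).
\end{equation}
This is the identity used in \cite{C}. There the term $\int_{\R^N\setminus\Omega}g\,\Lap\xi\,dy$ is written as $\int_\Omega\xi\,\Lap\tilde g\,dx$, with $\tilde g$ the extension of $g$ by zero, and is moved to the right side. The two integrals agree by Fubini's theorem. We call $u$ a {\it very weak supersolution in $\Omega$} if $0\le u\in L^1_\alpha$, $u^p\in L^1_{loc}(\Omega)$, and
\begin{equation}\label{super}
\int_{\R^N}u\,\Lap\xi\,dx\ge\int_\Omega u^p\xi\,dx,\qquad\forall\,\xi\in C_c^\infty(\Omega),\ \xi\ge0.
\end{equation}

\begin{theorem}\label{main}
Suppose that one of the following holds.

$(i)$ $N>2\alpha$, $\Omega\supseteq\R^N\setminus\overline{B_{r_0}(0)}$ for some $r_0>0$, and
$$0<p\le\frac{N}{N-2\alpha}.$$

$(ii)$ $\Omega\supseteq\{x\in\R^N:\,x\cdot a>r_0\}$ for some $r_0\in\R$ and $a\in\R^N\setminus\{0\}$, and
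$$0<p\le\frac{N+\alpha}{N-\alpha}.$$
Then every very weak supersolution in $\Omega$ vanishes a.e.\ in $\R^N$. In particular, if $\nu\ne0$, problem \eqref{eq} has no nonnegative very weak solution.
\end{theorem}

The last assertion follows from the first: a solution is a supersolution, and $u=0$ in \eqref{weak} forces $\nu=0$. Theorem \ref{main} contains \cite[Theorem 1.1]{C}, which assumes in addition that $\Omega$ is $C^2$ and that $p$ is strictly subcritical.

The proof compares two estimates at a single scale $R$. A weak Harnack inequality bounds $u$ from below by its mean over a large ball, and a test function bounds a weighted integral of $u^p$ from above by the same mean. The point is the choice of the test function. We take an explicit $\alpha$-subharmonic function $h$ vanishing outside $\Omega$. Instead of multiplying $h$ by a cutoff, we {\it subtract} a cutoff $w_R$ and compose with a convex function:
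$$\xi_R=F(h-w_R).$$
This function belongs to $C_c^\infty(\Omega)$, so no boundary term arises. The upper bound for $\Lap\xi_R$ takes one line, and it has no tail.

The tools themselves are known. The convexity inequality is that of C\'ordoba and C\'ordoba \cite{CC}. The proof of the weak Harnack inequality is the bump function argument of Silvestre \cite{S}, in the form given by Ros-Oton and Serra \cite{RS}. Harmonic weights in test functions go back at least to \cite{BCN}, and Harnack-type lower bounds are used for Liouville theorems in \cite{AS}. Our contribution is the test function $\xi_R$ and the way these tools are combined. We prove everything that we use, except for two classical identities:
\begin{align}
\Lap|x|^{2\alpha-N}&=0\quad{\rm for}\ x\ne0,\ {\rm when}\ N>2\alpha,\label{riesz}\\
\Lap(x_N)_+^\alpha&=0\quad{\rm for}\ x_N>0.\label{half}
\end{align}
See \cite[Chapter I]{L} for the first, and \cite{BV} or \cite[Section 2]{BDG} for the second.

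For smooth functions the theorem reads as follows.

\begin{corollary}\label{classical}
Let $\Omega$ and $p$ be as in Theorem \ref{main}. If $u\in C^2(\Omega)\cap L^1_\alpha$ is nonnegative in $\R^N$ and $\Lap u\ge u^p$ pointwise in $\Omega$, then $u=0$ a.e.\ in $\R^N$.
\end{corollary}

Neither exponent can be increased: above them there are positive supersolutions in the whole space \cite{FQ} and in the half space \cite{BDG}, respectively. We do not revisit existence here, apart from Remark \ref{endpoint}.

Section 2 contains the two estimates. In Section 3 we combine them and then choose $h$ in each geometry.

\section{Preliminary}

The letters $c,C$ denote positive constants independent of $R$. We put $e_N=(0,\dots,0,1)$, $B_r=B_r(0)$ and
$$D_R=B_R(3Re_N)\subset B_{4R}\cap\{x_N>2R\},\qquad M_R=R^{-N}\int_{B_{5R}}u\,dx.$$
For $\xi\in C_c^\infty(\R^N)$, Taylor's formula and the compactness of the support give
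\begin{equation}\label{decay}
\int_{\R^N}\frac{|2\xi(x)-\xi(x+z)-\xi(x-z)|}{|z|^{N+2\alpha}}\,dz\le\frac{C_\xi}{1+|x|^{N+2\alpha}}.
\end{equation}
Hence $\Lap(u*\xi)=u*\Lap\xi$ for $u\in L^1_\alpha$, by Fubini's theorem.

We begin with the weak Harnack inequality.

\begin{lemma}\label{harnack}
Let $0\le u\in L^1_\alpha$ satisfy $\int_{\R^N}u\,\Lap\xi\,dx\ge0$ for all nonnegative $\xi\in C_c^\infty(\{x_N>R\})$. Then
$$u\ge cM_R\quad{\rm a.e.\ in}\ D_R,$$
where $c>0$ depends only on $N$ and $\alpha$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Fix $\varphi\in C_c^\infty(B_2(3e_N))$ with $0\le\varphi\le1$ and $\varphi=1$ in $D_1$. Note that $\supp\varphi\subset B_5\cap\{x_N>1\}$. Let $u_\epsilon=u*\rho_\epsilon\ge0$ be a standard mollification. For small $\epsilon$, the hypothesis with $\xi=\rho_\epsilon(x-\cdot)$ gives $\Lap u_\epsilon(x)\ge0$ for all $x\in\supp\varphi$.

Let $z\in D_1$ and $t>u_\epsilon(z)$. The function $v=u_\epsilon-t\varphi$ is negative at $z$ and nonnegative outside $\supp\varphi$. So it has a negative global minimum at some $x_0\in\supp\varphi$. The difference $v(y)-v(x_0)$ is nonnegative and is at least $u_\epsilon(y)-t$, and $|x_0-y|\le10$ for $y\in B_5$. Therefore
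$$t\,\|\Lap\varphi\|_\infty\ge-\Lap v(x_0)=c_{N,\alpha}\int_{\R^N}\frac{v(y)-v(x_0)}{|x_0-y|^{N+2\alpha}}\,dy\ge c\int_{B_5}(u_\epsilon-t)\,dy.$$
Thus $\int_{B_5}u_\epsilon\,dy\le Ct$. Let $t\downarrow u_\epsilon(z)$, and then let $\epsilon\to0$ with $z$ a Lebesgue point of $u$.
\end{proof}

The shape of $\Omega$ enters only through a continuous function $h:\R^N\to[0,\infty)$ with the following properties, for some $\gamma\in[0,2\alpha)$ and $R_0\ge1$:
\begin{itemize}
\item[(H1)] $\{h>0\}\subset\Omega$, and in $\{h>0\}$ the function $h$ is smooth and $\Lap h\le0$;
\item[(H2)] $h(x)\le|x|^\gamma$ in $\R^N$, and $h\ge\frac34R^\gamma$ in $\{x_N\ge R\}$ for every $R\ge R_0$.
\end{itemize}
Here $|x|^0=1$. Fix a smooth convex function $F$ on $\R$ with
$$F(t)=0\ \ {\rm for}\ t\le\tfrac14,\qquad F(t)=t-\tfrac12\ \ {\rm for}\ t\ge\tfrac34,$$
for instance a mollification of $(t-\frac12)_+$. Then $F\ge0$ and $0\le F'\le1$.

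\begin{lemma}\label{test}
Assume {\rm(H1)} and {\rm(H2)}. For each $R>0$ there is a nonnegative $\xi_R\in C_c^\infty(\Omega)$ such that
$$\xi_R=F(h)\ \ {\rm in}\ B_{4R},\qquad\Lap\xi_R\le CR^{\gamma-2\alpha}\chi_{B_{5R}}\ \ {\rm in}\ \R^N.$$
\end{lemma}

\begin{proof}
Choose a smooth $w\ge0$ with $w=0$ in $B_4$ and $w=|x|^\gamma$ outside $B_5$. Since $\gamma<2\alpha$, the function $\Lap w$ is bounded in $B_5$. Set
$$w_R(x)=R^\gamma w(x/R),\qquad v=h-w_R,\qquad\xi_R=F(v).$$
Clearly $\xi_R=F(h)$ in $B_{4R}$. We have $v\le h$ everywhere and $v\le0$ outside $B_{5R}$. So $K=\{v\ge\frac14\}$ is a compact subset of $B_{5R}\cap\{h>0\}$. As $v$ is smooth near $K$ and $\xi_R=0$ outside $K$, we get $\xi_R\in C_c^\infty(\Omega)$.

If $x\notin K$, then $\xi_R$ attains its minimum at $x$, so $\Lap\xi_R(x)\le0$. If $x\in K$, we integrate the convexity inequality
$$F(v(x))-F(v(y))\le F'(v(x))\,(v(x)-v(y))$$
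against the kernel and use (H1):
$$\Lap\xi_R(x)\le F'(v(x))\big(\Lap h(x)-\Lap w_R(x)\big)\le|\Lap w_R(x)|.$$
The last term equals $R^{\gamma-2\alpha}|(\Lap w)(x/R)|\le CR^{\gamma-2\alpha}$.
\end{proof}

\section{Nonexistence}

Both parts of Theorem \ref{main} are instances of the next statement.

\begin{proposition}\label{prop}
Assume {\rm(H1)} and {\rm(H2)}, with $N+\gamma>2\alpha$, and let
$$0<p\le\frac{N+\gamma}{N+\gamma-2\alpha}.$$
Then every very weak supersolution $u$ in $\Omega$ vanishes a.e.\ in $\R^N$.
\end{proposition}

\begin{proof}
Suppose not. Then $M_R>0$ for all large $R\ge R_0$, and we consider only such $R$. Let $\mu$ be the measure $F(h)u^p\,dx$.

By (H1) and (H2) we have $\{x_N>R\}\subset\Omega$ and $F(h)\ge\frac14R^\gamma$ in $D_R$. So Lemma \ref{harnack} bounds $\mu(D_R)$ from below. Inequality \eqref{super}, with the test function of Lemma \ref{test}, bounds $\mu(B_{4R})$ from above. Together,
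\begin{equation}\label{chain}
0<cR^{N+\gamma}M_R^{\,p}\le\mu(D_R)\le\mu(B_{4R})\le CR^{N+\gamma-2\alpha}M_R<\infty.
\end{equation}

{\it Case 1: $p\le1$.} Since $u\in L^1_\alpha$, we have $M_R\le CR^{2\alpha}$. Then \eqref{chain} gives
$$R^{2\alpha}\le CM_R^{1-p}\le CR^{2\alpha(1-p)},$$
which fails for large $R$ because $p>0$.

{\it Case 2: $p>1$.} Eliminating $M_R$ from \eqref{chain} and using the upper bound on $p$, we find
\begin{equation}\label{last}
\mu(B_{4R})\le CR^{N+\gamma-2\alpha-\frac{N+\gamma}{p}}\,\mu(D_R)^{1/p}\le C\mu(D_R)^{1/p}.
\end{equation}
As $D_R\subset B_{4R}$, it follows that $\mu(B_{4R})^{1-1/p}\le C$, so $\mu$ is finite. Hence $\mu(D_R)\le\mu(\R^N\setminus B_{2R})\to0$ as $R\to\infty$. Now \eqref{last} gives $\mu=0$, contrary to \eqref{chain}.
\end{proof}

\subsection{The whole space and exterior domains}

\begin{proof}[Proof of Theorem \ref{main} $(i)$]
Let
$$h_0(x)=1-\Big(\frac{r_0}{|x|}\Big)^{N-2\alpha},\qquad h=\max\{h_0,0\},\qquad\gamma=0.$$
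In $\{h>0\}=\{|x|>r_0\}\subset\Omega$ we have $h=h_0$, while $h\ge h_0$ everywhere. Thus $\Lap h\le\Lap h_0=0$ in $\{h>0\}$ by \eqref{riesz}, which proves (H1). Property (H2) holds because $h\le1$ and $h\to1$ at infinity. Apply Proposition \ref{prop}.
\end{proof}

\subsection{Half space}

\begin{proof}[Proof of Theorem \ref{main} $(ii)$]
The operator $\Lap$ and the space $L^1_\alpha$ are invariant under isometries, so we may assume that $\Omega\supseteq\{x_N>0\}$. Let
$$h(x)=(x_N)_+^\alpha,\qquad\gamma=\alpha.$$
Then (H1) follows from \eqref{half}, and (H2) holds with $R_0=1$. Since $N+\alpha>2\alpha$, Proposition \ref{prop} applies.
\end{proof}

\begin{remark}\label{endpoint}\rm
In the arXiv version of \cite{C}, Theorem 1.2 asserts existence in the half space for $\nu=k\delta_{e_N}$, small $k>0$ and $\frac{N+\alpha}{N-\alpha}\le p<\frac{N}{N-2\alpha}$. By Theorem \ref{main}, the left endpoint has to be removed. The step which fails at this exponent is Lemma 4.1 there. Indeed, let $G$ be the Green's function of the half space. For $y_N>|y|/2$ and $2<|y|<t/2$, the two-sided bounds quoted in \cite{C} give
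$$G(te_N,y)\,G(y,e_N)^p\ge c\,t^{\alpha-N}|y|^{-N}.$$
So $\int G(te_N,y)G(y,e_N)^p\,dy\ge c\,t^{\alpha-N}\log t$ for large $t$, whereas that lemma bounds the integral by $C\,G(te_N,e_N)\le C't^{\alpha-N}$.
\end{remark}

\subsection{Classical supersolutions}

\begin{proof}[Proof of Corollary \ref{classical}]
Let $0\le\xi\in C_c^\infty(\Omega)$, and let $A_\epsilon$ be the operator $\Lap$ with its kernel restricted to $|x-y|>\epsilon$. By Fubini's theorem,
$$\int_{\R^N}u\,A_\epsilon\xi\,dx=\int_{\R^N}\xi\,A_\epsilon u\,dx.$$
Let $\epsilon\to0$. On the left we use \eqref{decay} and dominated convergence. On the right, $A_\epsilon u\to\Lap u$ uniformly on $\supp\xi$, since $u\in C^2(\Omega)$. This gives \eqref{super}, and Theorem \ref{main} applies.
\end{proof}

\end{document}
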